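\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\grad}{\nabla}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb E}

\begin{document}
\title{Urysohn width under $\sigma_k$ curvature conditions without conformal flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nonnegativity of the curvatures $\sigma_1,\dots,\sigma_k$ strongly restricts the shape of an $n$-manifold if $k\ge n/2$, or if the manifold is locally conformally flat. In the remaining case it has not been known to restrict the shape any more than positive scalar curvature does. This note gives such a restriction in high dimensions. If $n-2k$ is at most about $\sqrt n$ and the scalar curvature lies between two comparable positive constants, then the manifold has bounded Urysohn width in dimension $o(n)$. Positive scalar curvature alone gives dimension $n-2$. Nothing is assumed about the Weyl tensor, the volume of balls, or the derivatives of the curvature. The proof combines a count of the small Ricci eigenvalues with a Hilbert--Schmidt estimate for the heat semigroup.
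\end{abstract}

\section{Description of the results}

We study smooth, connected, complete Riemannian manifolds $(M^n,g)$ which satisfy
\begin{equation}\label{1}
\sigma_1(A_g)\ge0,\quad\dots,\quad\sigma_k(A_g)\ge0,\qquad 2\le k<n/2 .
\end{equation}
Here
\[
A_g=\frac1{n-2}\Big\{Ric-\frac{R}{2(n-1)}g\Big\}
\]
is the Weyl--Schouten tensor and $\sigma_j$ is the $j$-th elementary symmetric function of its eigenvalues. Thus \eqref{1} says that $A_g$ lies in the closure of the convex cone $\Gamma_k^+$. We write
\[
s=n-2k,
\]
and ask how many large directions such a manifold can have.

Two lines of work lead to this question. The first concerns conformally flat metrics. Schoen and Yau \cite{SY} showed that if a domain $\Omega\subset\mathbb S^n$ carries a complete conformal metric with $R\ge c_1>0$, then $\dim\partial\Omega\le\frac{n-2}2$. Under \eqref{1} and the further bound $|R|+|\grad R|\le c_0$, this was improved to $\dim\partial\Omega<s/2$ by Chang, Hang and Yang \cite{CHgY} for $k=2$ and by Gonz\'alez \cite{Go} in general. These estimates, and the work of Guan, Lin and Wang \cite{GLW}, give vanishing theorems for homotopy groups and Betti numbers. The radial singular solutions of $\sigma_k=\text{constant}$, classified by Chang, Han and Yang \cite{CHY}, are the basic models. All of this relies on the vanishing of the Weyl tensor.

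The second line concerns the control which $\sigma_k$ exerts on a general manifold. Metrics in $\Gamma_k^+$ with $k\ge n/2$ have positive Ricci curvature, by \cite{CGY} for $n=4$ and by Guan, Viaclovsky and Wang \cite{GVW} in general. For $k<n/2$ this fails, as the periodic solutions of \cite{CHY} show, and the known results are mostly constructions. For instance, Botvinnik and Labbi \cite{BL} realize every finitely presented group as the fundamental group of a closed manifold in $\Gamma^+_k$ when $s\ge\sqrt n$. We know of no obstruction for $k<n/2$, without conformal flatness, other than those which come from positive scalar curvature.

Without a developing map there is no singular set to measure, and we use the Urysohn width in its place. The width $UW_m(M)$ is the infimum of the numbers $w$ for which $M$ maps continuously to a simplicial complex of dimension at most $m$ with all fibers of diameter at most $w$. Gromov \cite{Gr} conjectured that $R\ge1$ implies $UW_{n-2}\le C(n)$, and a proof appears in the recent preprint \cite{OA}. The product $\mathbb R^{n-2}\times\mathbb S^2$ shows that $n-2$ cannot be lowered, even if $R$ is constant and $Ric\ge0$. Antonelli \cite{An} bounded widths of lower dimension under three assumptions: positive intermediate curvature (which involves the Weyl tensor), almost nonnegative Ricci curvature, and a lower bound for the volume of unit balls. Our task is to go below $n-2$ using \eqref{1}, which involves only the Ricci tensor, and with no volume bound.

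We begin with the pointwise content of \eqref{1}. Throughout, $C$, $C_0$, $C_1,\dots$ are absolute constants.

\begin{proposition}
Let $n\ge8$ and $s\le n/4$. Suppose that \eqref{1} holds at a point where $\rho=R/n$ is positive. Then the following hold at that point.
\begin{enumerate}
\item $Ric\ge-\frac{2s}{n}\,\rho\, g$.
\item For every $x\ge0$, at most $C(1+s^2/n+nx^2)$ eigenvalues of $Ric$ are less than or equal to $x\rho$.
\item If $t>0$ and $Ric\ge-\frac2t g$, then
\[
\tr e^{-t\,Ric}\le C\Big(1+\frac{s^2}n+\frac n{t^2\rho^2}\Big).
\]
\end{enumerate}
\end{proposition}

Our main result is the following.

\begin{theorem}
Let $(M^n,g)$ be complete and satisfy \eqref{1}, with $0<c_1\le R\le c_0$. Put $\Lambda=c_0/c_1$. Then
\[
UW_m(M,g)\le \frac{40\,n^{3/2}}{\sqrt{c_1}}
\]
in each of the following cases.
\begin{description}
\item[Case I.] $m=\lfloor\eta n\rfloor$, where $0<\eta<1$ is arbitrary, provided that $n\ge n_0(\eta)$ and $\Lambda s\le n^{\frac12+\epsilon}$. Here $\epsilon>0$ depends only on $\eta$.
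\item[Case II.] $m\ge Cn/(\epsilon\log n)$, where $0<\epsilon\le\frac12$ is arbitrary, provided that $n\ge n_0(\epsilon)$ and $\Lambda s\le n^{\frac12-\epsilon}$.
\end{description}
\end{theorem}

\begin{remark}
For a solution in $\Gamma_k^+$ of the $\sigma_k$ Yamabe equation $\sigma_k(A_g)=2^{-k}\binom nk$, Maclaurin's inequality gives $R\ge n(n-1)$. So for such solutions only the upper bound for $R$ is an assumption.
\end{remark}

If the Ricci curvature is almost nonnegative, no upper bound for $R$ is needed, and $k$ may be much smaller.

\begin{theorem}
Let $m\le n$ be a positive integer with
\begin{equation}\label{2}
(m/3)^m>\big[C_1(1+s^2/n)\big]^n .
\end{equation}
There is a constant $C(n)$ such that every complete $(M^n,g)$ satisfying \eqref{1}, $R\ge c_1>0$ and $Ric\ge-\frac{c_1}{C(n)}g$ has
\[
UW_{m-1}(M,g)\le C(n)/\sqrt{c_1}.
\]
For large $n$, condition \eqref{2} holds with
\begin{enumerate}
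\item $m=O(n/\log n)$, if $s\le\sqrt n$;
\item $m=(2b-1+o(1))n$, if $s\le n^b$ and $\frac12<b<1$;
\item $m=\lfloor n-n/\log n\rfloor$, if $s\le cn$, where $c>0$ is an absolute constant.
\end{enumerate}
\end{theorem}

The hypotheses pass to covering spaces, and this has topological consequences.

\begin{corollary}
Let $M$ be closed, and let $g$ and $m$ be as in Theorem 1. Then the universal cover of $M$ has macroscopic dimension at most $m$, that is, its $UW_m$ is finite. Moreover, every product of $m+1$ classes in $H^1(M;\mathbb Q)$ vanishes.
\end{corollary}

For example, let $n$ be large and $n-2k\le\sqrt n$. If $n/2\le p\le n-2$, then $T^p\times\mathbb S^{n-p}$ has metrics of constant positive scalar curvature, but no metric on it satisfies \eqref{1} with $0<\max R\le100\min R$.

Both theorems come from a statement in which $\sigma_k$ does not appear. The trace of $e^{-t\,Ric}$ plays the role of an effective dimension at time $t$.

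\begin{theorem}
Let $(M^n,g)$ be complete. Let $0<t_0<t_1<\dots<t_\ell=T$ and $D_1,\dots,D_\ell\ge1$. Suppose that $Ric\ge-\frac1Tg$ and that, for $1\le i\le\ell$,
\begin{equation}\label{3}
t_i\ge48D_it_{i-1},\qquad \tr e^{-t\,Ric}\le D_i\ \text{ on $M$ for }\ t_i/2\le t\le2t_i .
\end{equation}
If $m\le n$ is a positive integer with
\begin{equation}\label{4}
(m/3)^{m\ell}\ge m^{2m}\,(C_0\,nT/t_0)^n,
\end{equation}
then $UW_{m-1}(M,g)\le40\sqrt{nT}$.
\end{theorem}

To prove Theorem 3 we remetrize $M$ by the $L^1$ distance between heat kernels. We show that each of the $\ell$ time steps is a Hilbert--Schmidt operator whose norm is bounded independently of $n$. Their product then contracts $m$-dimensional content so strongly that a crude Bishop--Gromov count suffices.

Several ingredients are borrowed. That small Hausdorff content implies small width is due to Liokumovich, Lishak, Nabutovsky and Rotman \cite{LLNR}; see also Papasoglu \cite{Pa}. We need the constants of Nabutovsky \cite{Na}. Estimating content by singular values is the method of Douady and Oesterl\'e \cite{DO}. The Fisher metric of the heat kernel was used by Ge \cite{Ge} to prove Gromov's volume growth conjecture, and related heat kernel arguments are in \cite{KZ,Ko}. Those papers bound volume, and volume bounds do not control widths of low dimension when the manifold is collapsed.

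\begin{remark}
These results fall short of what one would like, in two ways. First, the bound on $c_0/c_1$ in Theorem 1 is a real restriction. In \cite{CHgY} and \cite{Go} the ratio is arbitrary, while we obtain no obstruction to metrics whose scalar curvature varies by a larger factor. Second, the results apply only in very high dimensions, and we do not claim that the values of $m$ are optimal. It is natural to expect that a closed manifold satisfying \eqref{1}, with $R>0$ and $s\le c\sqrt n$, has a virtually free fundamental group. We have not been able to prove this.
\end{remark}

\section{Proofs of the results}

We start with the algebra.

\begin{proof}[Proof of Proposition 1]
Normalize $\rho=1$. By \cite[Theorem 1]{GVW}, \eqref{1} implies $Ric\ge\frac{2k-n}{2n(k-1)}Rg$. Since $k-1\ge n/4$, part 1 follows.

For part 2 we may assume that $n$ is large, $s\le n/100$ and $x\le1/64$, since otherwise the bound is trivial. Let $1\le j\le n/16$, and suppose that at least $j$ eigenvalues of $Ric$ are at most $x$. It is enough to prove that
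\begin{equation}\label{5}
j\le C(1+s^2/n+nx^2).
\end{equation}
Indeed, if more than $n/16$ eigenvalues are at most $x$, then \eqref{5} with $j=\lfloor n/16\rfloor$ bounds $n$ itself.

Put $y=j/n$. The eigenvalues of $(n-2)A_g$ are those of $Ric$ minus $\frac n{2(n-1)}$. So their sum lies in $(0,n/2]$, and the lowest $j$ of them are at most $x-\frac12$. Average the lowest $j$, and separately the others. Since $\overline{\Gamma_k^+}$ is convex and symmetric, it contains the resulting vector. This vector has $j$ entries $-\alpha$ and $n-j$ entries $\beta$, where $\alpha\ge\frac12-x$ and $0<(n-j)\beta\le\frac n2+j\alpha$. Hence
\[
\frac\alpha\beta\ge\frac{(1-y)(1-2x)}{1+y}>a:=1-2x-2y .
\]
A vector of $\overline{\Gamma_k^+}$ plus a vector with positive entries lies in $\Gamma_k^+$. Therefore the vector with $j$ entries $-a$ and $n-j$ entries $1$ lies in $\Gamma_k^+$, and its elementary symmetric functions $\sigma_0,\dots,\sigma_k$ are positive.

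These are coefficients of $F(t)=(1-at)^j(1+t)^{n-j}$, which satisfies
\[
(1-at)(1+t)F'=(n-j-ja-nat)F .
\]
Comparing coefficients gives the classical Krawtchouk recurrence
\[
(l+1)\sigma_{l+1}+a(n-l+1)\sigma_{l-1}=b_l\sigma_l,\qquad b_l=n-j(1+a)-(1-a)l .
\]
In terms of $u_l=\sigma_l\big[a^l\binom nl\big]^{-1/2}$ and $\gamma_l=\sqrt{al(n-l+1)}$, it reads
\[
\gamma_{l+1}u_{l+1}+\gamma_lu_{l-1}=b_lu_l .
\]
Let $w=\lceil\sqrt n\,\rceil$, $l_0=k-w$ and $\gamma=\sqrt{al_0(n-l_0)}$. For $l_0<l<k$ we have $\gamma_l,\gamma_{l+1}\ge\gamma$ and $b_l\le b_{l_0}$, so
\[
\gamma(u_{l+1}+u_{l-1})\le b_{l_0}u_l .
\]
Multiply by $\sin(\pi(l-l_0)/w)$ and sum over these $l$. Since $u_{l_0},\dots,u_k$ are positive, we get $2\gamma\cos(\pi/w)\le b_{l_0}$. With $\omega=(s+2w)/n$ we have $l_0=n(1-\omega)/2$, and the inequality becomes
\[
\sqrt a\,\sqrt{1-\omega^2}\,\cos\frac\pi w\le\frac{1+a}2+\frac{(1-a)\omega}2-y(1+a).
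\]
The left side is at least $\sqrt a-\omega^2-5/n$. Thus
\[
y\le\frac{(1-\sqrt a)^2}2+\frac{(1-a)\omega}2+\omega^2+\frac5n\le(1-a)^2+2\omega^2+\frac5n .
\]
Finally $(1-a)^2\le8x^2+8y^2\le8x^2+y/2$ and $n\omega^2\le C(1+s^2/n)$. This proves \eqref{5}.

For part 3, let $N(x)$ be the number of eigenvalues which are at most $x$. Then
\[
\tr e^{-t\,Ric}\le e^2N(0)+\int_0^\infty te^{-tx}N(x)\,dx,
\]
and part 2 gives the claim.
\end{proof}

Next we derive the first two theorems and the corollary from Theorem 3. In the proofs of the two theorems we rescale so that $c_1=n$. Then $\rho\ge1$ everywhere, and at the end lengths must be multiplied by $\sqrt{n/c_1}$.

\begin{proof}[Proof of Theorem 1]
In both cases $s\le n/4$ for large $n$. Let $T\le n/(2\Lambda s)$. Part 1 of Proposition 1 gives $Ric\ge-\frac1Tg$. Also $s^2/n\le n/T^2$. So by part 3, for any $t_i\le T$, the trace bound in \eqref{3} holds with
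\[
D_i=C_2(1+n/t_i^2).
\]
We define $t_\ell=T$ and $t_{i-1}=t_i/(48D_i)$. In both cases we shall have $T\le n$, so the width bound of Theorem 3 is at most $40n$. It remains to check \eqref{4}.

\medskip
\noindent{\bf Case I.} Fix $\ell$ with $(\ell-2)\eta\ge3$. Let $\epsilon=3^{-\ell}/4$ and $T=\frac12n^{\frac12-\epsilon}$. Since $t_i\le\sqrt n$,
\[
\frac{t_{i-1}}{\sqrt n}\ge\frac1{96C_2}\Big(\frac{t_i}{\sqrt n}\Big)^3 .
\]
Hence $t_0\ge c(\ell)\,n^{1/4}$, and $T/t_0\le n$ for large $n$. For $m'=\lceil\eta n\rceil$ we have
\[
\log\big[(m'/3)^{m'\ell}(m')^{-2m'}\big]\ge3n\log n-O_\eta(n),
\]
while $\log(C_0n^2)^n=2n\log n+O(n)$. So \eqref{4} holds for $m'$ when $n$ is large. As $m'-1\le\lfloor\eta n\rfloor$, we are done.

\medskip
\noindent{\bf Case II.} Let $T=\frac12n^{\frac12+\epsilon}$ and $\ell=\lfloor\epsilon\log n/(2\log(96C_2))\rfloor$. As long as $t_i\ge\sqrt n$ we have $t_i/t_{i-1}\le96C_2$. So for large $n$ all the $t_i$ are at least $\sqrt n$, and $T/t_0\le n$. Take $m'=\lceil8n/\ell\rceil$. For large $n$ we have $m'/3\ge\sqrt n$, so the left side of \eqref{4} is at least $n^{4n}$. The right side is at most $n^{2m'}(C_0n^2)^n\le n^{3n}$. Thus \eqref{4} holds for $m'$, and $m'\le Cn/(\epsilon\log n)$.
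\end{proof}

\begin{proof}[Proof of Theorem 2]
If $C_1$ is large, \eqref{2} forces $n\ge8$ and $s\le n/4$. Put $48D=C_1(1+s^2/n)$ and $t_i=(48D)^i\sqrt n$. Condition \eqref{4} then reads
\[
\ell\,\big[m\log(m/3)-n\log(48D)\big]\ge2m\log m+n\log(C_0n).
\]
The bracket is positive by \eqref{2}, so the condition holds for some $\ell$. For given $n$ there are finitely many pairs $(k,m)$, so $T=t_\ell$ is bounded in terms of $n$. Choose $C(n)$ so large that the hypothesis gives $Ric\ge-\frac1Tg$. If $C_1$ is large, part 3 of Proposition 1 yields \eqref{3} with $D_i=D$, and Theorem 3 applies.

The three special cases follow by taking logarithms in \eqref{2}. For the third, note that $m\log(m/3)=n(\log n-1-\log3+o(1))$.
\end{proof}

\begin{proof}[Proof of Corollary 1]
Theorem 1 bounds $UW_m$ of every connected cover of $M$ by one number $w$. This gives the first claim.

Let $a_1,\dots,a_{m+1}$ be integral classes of degree one. Represent them by a smooth map $f:M\to\mathbb R^{m+1}/\mathbb Z^{m+1}$, with Lipschitz constant $L$. For an integer $N>10L(w+1)$, lift $f$ to an $L$-Lipschitz map
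\[
f':M'\to\mathbb R^{m+1}/N\mathbb Z^{m+1}
\]
on a finite connected cover $M'$. The width bound provides a finite open cover of $M'$, of multiplicity at most $m+1$, by sets of diameter at most $w+1$. Send each vertex of its nerve to the image under $f'$ of a point of the corresponding set, and extend affinely. By the choice of $N$ this is well defined, and its composition with the canonical map from $M'$ to the nerve is homotopic to $f'$.

The nerve has dimension at most $m$. Hence $a_1\cdots a_{m+1}$ pulls back to zero on $M'$. Pulling back to a finite cover is injective on rational cohomology, so the product vanishes.
\end{proof}

For Theorem 3 we need two lemmas. Let $P_t=e^{t\Delta}$, with kernel $p_t(x,y)$. Since $Ric$ is bounded below, $p_t(x,\cdot)$ is a probability density. Let $X_r$ be the diffusion with generator $\Delta$. We write $dX_r=\sqrt2\,U_r\circ dB_r$, where $U_r$ is parallel transport along $X$ and $B$ is a standard Brownian motion in the initial tangent space.

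We use two known facts, both valid on a complete manifold with $Ric\ge-Kg$, $K>0$; see \cite[Chapter 2]{Wa}. The first is Bismut's formula. Let $X_0=y$, and define $W_r$ by
\[
W_r'=-U_r^{-1}\,Ric\,U_r\,W_r,\qquad W_0=I .
\]
Then for smooth compactly supported $f$,
\begin{equation}\label{6}
\grad P_\tau f(y)=\E\,[f(X_\tau)Z],\qquad Z=\frac{\sqrt2}\tau\int_{\tau/2}^\tau W_r^*\,dB_r .
\end{equation}
The second is Wang's Harnack inequality: for bounded $f\ge0$,
\begin{equation}\label{7}
\big(P_tf(x')\big)^2\le P_t(f^2)(x)\,\exp\frac{K\,d(x,x')^2}{1-e^{-2Kt}} .
\end{equation}

\begin{lemma}
Suppose that $Ric$ is bounded below and that $\tr e^{-t\,Ric}\le D$ on $M$ for $\tau\le t\le2\tau$. Then for every $y\in M$,
\[
\int_M\exp\Big(\frac\tau{4D}\,|\grad_y\log p_\tau(y,z)|^2\Big)\,p_\tau(y,z)\,dz\le\sqrt2 .
\]
\end{lemma}

\begin{proof}
Let $\tau/2\le r\le\tau$. The matrix $W_r$ is the limit of products of $N$ factors $e^{-(r/N)\mathcal R}$, where each $\mathcal R$ is conjugate by an isometry to the Ricci tensor at some point. The Schatten $2N$-norm of such a factor is $(\tr e^{-2r\mathcal R})^{1/2N}\le D^{1/2N}$. By H\"older's inequality for Schatten norms, $\tr(W_r^*W_r)\le D$.

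So $Z$ in \eqref{6} is the final value of a continuous vector martingale $Z_r$, starting at $0$, whose total quadratic variation $\langle Z\rangle_r$ is at most $V=D/\tau$. For $0\le a\le V$ put
\[
\phi(a,\zeta)=\Big(1-\frac a{2V}\Big)^{-1/2}\exp\frac{|\zeta|^2}{4V-2a} .
\]
With $\kappa=1/(4V-2a)$,
\[
\tfrac12\grad_\zeta^2\phi=(\kappa I+2\kappa^2\zeta\otimes\zeta)\,\phi\le(\kappa+2\kappa^2|\zeta|^2)\,\phi\,I=(\partial_a\phi)\,I .
\]
By It\^o's formula, $\phi(V-\langle Z\rangle_r,Z_r)$ is a positive supermartingale. Hence $\E\,e^{|Z|^2/4V}\le\phi(V,0)=\sqrt2$. By \eqref{6}, $\grad_y\log p_\tau(y,X_\tau)=\E[Z\,|\,X_\tau]$, and Jensen's inequality finishes the proof.
\end{proof}

The next lemma is the main estimate. Its bound does not depend on $n$.

\begin{lemma}
Under the hypotheses of Theorem 3, let $t=t_{i-1}$ and $t'=t_i$. Then for every $x\in M$,
\[
\chi:=\int_M\int_M\frac{p_{t'-t}(y,z)^2}{p_{t'}(x,z)}\,p_t(x,y)\,dy\,dz\le2 .
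\]
\end{lemma}

\begin{proof}
Start $X$ at $x$ and fix $z$. For $0\le r\le t$ put
\[
N_r=\frac{p_{t'-r}(X_r,z)}{p_{t'}(x,z)},\qquad S_r=U_r^{-1}\grad_y\log p_{t'-r}(X_r,z),\qquad J=\int_0^t|S_r|^2\,dr .
\]
Then $\chi=\int p_{t'}(x,z)\,\E N_t^2\,dz$. The process $N_r$ is a martingale, by the semigroup property, and It\^o's formula gives
\[
N_t=\exp\Big(\sqrt2\int_0^t\langle S_r,dB_r\rangle-J\Big).
\]
Thus $N_t^3e^{-6J}$ is the stochastic exponential of $3\sqrt2\int\langle S_r,dB_r\rangle$, and its expectation is at most $1$. By the Cauchy--Schwarz inequality, Jensen's inequality in $r$, and the martingale property,
\[
(\E N_t^2)^2\le\E\big[N_t^3e^{-6J}\big]\,\E\big[N_te^{6J}\big]\le\frac1t\int_0^t\E\big[N_r\,e^{6t|S_r|^2}\big]\,dr .
\]
Integrate against the probability measure $p_{t'}(x,z)\,dz$ and use Cauchy--Schwarz again:
\[
\chi^2\le\frac1t\int_0^t\E\int_M\exp\big(6t\,|\grad_y\log p_{t'-r}(X_r,z)|^2\big)\,p_{t'-r}(X_r,z)\,dz\,dr .
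\]
The time $\tau=t'-r$ lies in $[t'/2,t']$, and $6t\le\tau/(4D_i)$ by \eqref{3}. So Lemma 1 bounds the inner integral by $\sqrt2$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
Put $K=1/T$ and $\theta=(2/m)^{\ell/2}$, and define
\[
\delta(x,x')=\|p_T(x,\cdot)-p_T(x',\cdot)\|_{L^1}+\frac\theta{\sqrt{t_0}}\,d(x,x') .
\]
This is a metric on $M$. It is continuous and dominates a multiple of $d$, so it induces the usual topology and its closed balls are compact. For $E\subset M$, let $HC_m(E)$ be the infimum of $\sum r_j^m$ over all coverings of $E$ by closed $\delta$-balls of radii $r_j$.

We use the following case of \cite[Theorem 1.4]{Na}. \emph{Suppose that all closed balls of a metric space are compact, and that every ball of radius $1$ has $HC_m\le\frac12(8m)^{-m}$. Then the space maps continuously to an $(m-1)$-dimensional simplicial complex, with each fiber contained in a ball of radius $1$.} Below, $B(x,r)$ denotes a closed ball for $d$.

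\medskip
\noindent{\bf Step 1.} \emph{For every $x$,}
\begin{equation}\label{8}
HC_m\big(B(x,\sqrt{t_0})\big)\le30^m\,(3/m)^{m\ell/2}.
\end{equation}
Let $\mu_i=p_{t_i}(x,z)\,dz$, and define $Q_i:L^2(\mu_{i-1})\to L^2(\mu_i)$ by
\[
Q_ih(z)=\int_M\frac{p_{t_i-t_{i-1}}(y,z)}{p_{t_i}(x,z)}\,h(y)\,d\mu_{i-1}(y).
\]
Lemma 2 says that the squared Hilbert--Schmidt norm of $Q_i$ is at most $2$. So the product of its $j$ largest singular values is at most $(2/j)^{j/2}$. Let $\alpha_1\ge\alpha_2\ge\cdots$ be the singular values of $Q=Q_\ell\cdots Q_1$. The norm of the $j$-th exterior power is submultiplicative, so
\[
\alpha_1\cdots\alpha_j\le(2/j)^{j\ell/2}\qquad\text{for every }j\ge1 .
\]
In particular $\alpha_m\le\theta$. Let $j<m$ be the number of singular values which exceed $\theta$.

The image under $Q$ of the ball of radius $2$ lies within distance $2\theta$ of a $j$-dimensional ellipsoid $\mathcal E$ with semiaxes $2\alpha_1,\dots,2\alpha_j$. Take a maximal $2\theta$-separated subset of $\mathcal E$. The open $j$-dimensional balls of radius $\theta$ about its points are disjoint and lie in $\frac32\mathcal E$. So if $j\ge1$, the number of points is at most
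\[
\prod_{i=1}^j\frac{3\alpha_i}\theta\le3^m(m/j)^{j\ell/2}\le3^me^{m\ell/(2e)}\le3^m(3/2)^{m\ell/2}.
\]
The last bound is trivially true if $j=0$. That many balls of radius $4\theta$ therefore cover the image.

For $x'\in B(x,\sqrt{t_0})$ put $h_{x'}=p_{t_0}(x',\cdot)/p_{t_0}(x,\cdot)$. Since $Kt_0\le1$, the exponential factor in \eqref{7} is at most $4$. By duality, $\|h_{x'}\|_{L^2(\mu_0)}\le2$. The semigroup property gives $Qh_{x'}=p_T(x',\cdot)/p_T(x,\cdot)$, and hence
\[
\|p_T(x',\cdot)-p_T(x'',\cdot)\|_{L^1}\le\|Qh_{x'}-Qh_{x''}\|_{L^2(\mu_\ell)} .
\]
So $B(x,\sqrt{t_0})$ is the union of at most $3^m(3/2)^{m\ell/2}$ sets, each of $\delta$-diameter at most $8\theta+2\theta$. This proves \eqref{8}.

\medskip
\noindent{\bf Step 2.} \emph{The $\delta$-ball of radius $1$ about $x$ lies in $B(x,20\sqrt{nT})$.}

For $d=d(x,\cdot)$, the Laplacian comparison theorem gives, in the sense of distributions,
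\[
\Delta d^2\le2n+2\sqrt{nK}\,d\le3n+Kd^2 .
\]
Hence $\E\,d(x,X_T)^2\le3nTe^{KT}\le9nT$. So $p_T(x,\cdot)$ has mass at least $0.91$ in $B(x,10\sqrt{nT})$. If $d(x,x')>20\sqrt{nT}$, the corresponding balls about $x$ and $x'$ are disjoint, and $\delta(x,x')\ge2(0.91-0.09)>1$.

\medskip
\noindent{\bf Step 3.} \emph{Conclusion.}

Put $r=20\sqrt{nT}$. By the Bishop--Gromov inequality, a maximal $\sqrt{t_0}$-separated subset of $B(x,r)$ has at most
\[
\big(6r/\sqrt{t_0}\big)^n\,e^{3r\sqrt{nK}}\le(C_3\,nT/t_0)^{n/2}
\]
points. Combining this with Step 2, \eqref{8} and \eqref{4}, we see that every $\delta$-ball of radius $1$ has
\[
HC_m\le(C_3\,nT/t_0)^{n/2}\,30^m\,(3/m)^{m\ell/2}\le(C_3/C_0)^{n/2}\,30^m\,m^{-m}.
\]
Since $m\le n$, this is at most $\frac12(8m)^{-m}$ once $C_0\ge480^2C_3$. Nabutovsky's theorem now gives a map to an $(m-1)$-dimensional complex whose fibers lie in $\delta$-balls of radius $1$. By Step 2 these fibers have $d$-diameter at most $40\sqrt{nT}$.
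\end{proof}

\end{document}
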